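\documentclass[10pt, leqno]{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb, titlesec}

\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\titleformat{\section}[block]{\scshape\filcenter}{\thesection.}{3pt}{}

\title{\large{\textbf{AN ELEMENTARY PROOF OF NONCOLLAPSING FOR CONVEX ANCIENT SOLUTIONS WITH DERIVATIVE ESTIMATES}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Naff: in dimension $n \geq 3$, weak convexity, uniform two-convexity, and the bounds $|\nabla A| \leq \gamma_1 |H|^2$, $|\nabla^2 A| \leq \gamma_2 |H|^3$ force a complete ancient mean curvature flow in $\R^{n+1}$ to be noncollapsed. The argument takes place in a single time slice and consists of Taylor's formula along geodesics. It gives an explicit noncollapsing constant that depends only on $n$ and $\gamma_1$.
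\end{abstract}

\section{Introduction}

The purpose of this paper is to give an elementary proof of the main theorem of Naff \cite[Theorem 1.1]{Naf19}, which derives noncollapsing of an ancient solution of the mean curvature flow from convexity and pointwise derivative estimates. We prove it in the following quantitative form.

\begin{theorem}\label{main}
Let $n \geq 3$, and let $F_t : M^n \to \R^{n+1}$, $t \in (-\infty, 0]$, be a complete, connected, immersed mean curvature flow. Assume that it is weakly convex and uniformly two-convex, and that $|\nabla A| \leq \gamma_1 |H|^2$ and $|\nabla^2 A| \leq \gamma_2 |H|^3$ everywhere. Then the flow is noncollapsed. More precisely, either it is a static hyperplane, or $H > 0$ and every $F_t$ is an embedding onto the boundary of a convex body which is $\alpha$-noncollapsed with
\[
\alpha = \frac{1}{192\, n^3 (1 + \gamma_1)^2}.
\]
\end{theorem}

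Noncollapsing, in the sense of Sheng and Wang \cite{SW09} and Andrews \cite{And12}, is a hypothesis in the uniqueness theorems of Brendle and Choi \cite{BC21} and of Angenent, Daskalopoulos, and Sesum \cite{ADS20}. Naff used his theorem to bring these results to bear on flows that need not be embedded. In this way he classified the blow-ups at the first singular time of immersed two-convex hypersurfaces and of suitably pinched submanifolds of higher codimension. His proof adapts the neck analysis of Huisken and Sinestrari \cite{HS09} to split each time slice into necks and uniformly convex caps, and then estimates the inscribed radius on each piece.

Other approaches have appeared since. Bourni, Langford, and Lynch \cite{BLL23} showed that a convex ancient solution with $H>0$ is noncollapsed exactly when it sweeps out all of space, and that otherwise it has a Grim hyperplane as a limit of rescalings. They deduced noncollapsing with the constant $1$ for uniformly $(n-1)$-convex solutions, with no derivative estimates assumed. We do not reprove that stronger result. Brendle and Naff \cite{BN21} independently obtained noncollapsing of solutions that sweep out space, by combining a localized two-point maximum principle with work of Wang \cite{Wan11}. Sheng and Zhu \cite{SZ26} have recently treated a class of fully nonlinear flows.

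The earlier argument closest to ours is the proof of \cite[Proposition 2.2]{BLL23}. There, a sequence of convex flows with bounded curvature in a parabolic ball is shown to have a local smooth limit. If $H > 0$ at a point of the limit, then the limit does not lie in a hyperplane, so the limiting convex set contains a ball. Combined with the local curvature bound of \cite[Lemma 2.4]{Naf19}, this leads to a proof of Naff's theorem by contradiction, and it is the shortest route we know from the literature. It uses both derivative estimates, parabolic interior regularity, and smooth and Hausdorff compactness, and it gives no value for $\alpha$. Our proof rests on the same geometric fact, that positive mean curvature makes the convex hull thick, but obtains it from one explicit inequality and takes no limits. Two further ingredients are borrowed. Integrating the gradient estimate to control $H$ near a point is standard (see \cite[Lemma 6.6]{HS09}), and short geodesics are used in \cite[Theorem 5.1]{Naf19} to bound the inscribed radius under the additional hypothesis of uniform convexity.

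The proof goes as follows. By a classical theorem of Sacksteder \cite{Sac60}, which is also used in \cite{Naf19}, each nonflat time slice bounds a convex body. It is therefore enough to show that every half-space containing the hypersurface contains a tangent ball of definite size at a given point $p$. The gradient estimate makes the second order Taylor expansion at $p$ accurate at the scale $H(p)^{-1}$, and we test this expansion in one direction. If the outer normal of the half-space is not close to the inner normal at $p$, the linear term suffices. If it is close, we use the quadratic term in the direction of the largest principal curvature, which is at least $H(p)/n$. The smallest principal curvature is not required to be positive, so necks and caps need not be distinguished.

In Section 2, we fix notation and reduce to time slices that bound convex bodies. In Section 3, we prove the estimate for a single hypersurface and deduce Theorem \ref{main}.

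\section{Preliminaries}

For an immersed hypersurface $F : M^n \to \R^{n+1}$ with unit normal $\nu$, we write $g$ for the induced metric, $h = \langle A, -\nu \rangle$ for the scalar second fundamental form, $\lambda_1 \leq \dots \leq \lambda_n$ for its eigenvalues, and $H$ for its trace. Weak convexity means that $\nu$ is chosen so that $\lambda_1 \geq 0$. In that case $|h| \leq H$. Uniform two-convexity means that $\lambda_1 + \lambda_2 \geq \beta H$ for a constant $\beta > 0$. We have $|\nabla^k h| = |\nabla^k A|$, and taking traces gives
\begin{equation}\label{traces}
|\nabla H| \leq n |\nabla h|, \qquad |\Delta H| \leq n |\nabla^2 h|.
\end{equation}
A convex body is a closed convex set with nonempty interior, not necessarily bounded.

\begin{definition}
Suppose $H > 0$. For $p \in M$ and $\alpha > 0$, let $B_{p, \alpha}$ be the closed ball in $\R^{n+1}$ with radius $\alpha H(p)^{-1}$ and center $F(p) - \alpha H(p)^{-1} \nu(p)$. If $F$ is an embedding onto the boundary of a convex body $K$, we call it $\alpha$-noncollapsed when $B_{p, \alpha} \subset K$ for all $p \in M$. A flow is noncollapsed if one value of $\alpha$ works at all times. As in \cite{Naf19}, a static hyperplane also counts as noncollapsed.
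\end{definition}

Some authors ask for exterior tangent balls as well. A convex body has these of every radius, since it lies on one side of each tangent plane.

The only global result we use is the following. This formulation can be found in the introduction of \cite{LA17}.

\begin{theorem}[Sacksteder \cite{Sac60}]\label{sacksteder}
Let $n \geq 2$, and let $F : M^n \to \R^{n+1}$ be a smooth, complete, connected, immersed hypersurface whose sectional curvatures are nonnegative and not all zero. Then $F$ is an embedding, and $F(M)$ is the boundary of a convex body.
\end{theorem}

\begin{lemma}\label{reduction}
Under the hypotheses of Theorem \ref{main}, either the flow is a static hyperplane, or $H > 0$ everywhere and each $F_t$ is an embedding onto the boundary of a convex body $K_t$.
\end{lemma}

\begin{proof}
By \eqref{traces} and the evolution equation $\partial_t H = \Delta H + |h|^2 H$, we have $|\nabla H| \leq n \gamma_1 H^2$ and $|\partial_t H| \leq (n\gamma_2 + 1) H^3$. So along any smooth compact path in $M \times (-\infty, 0]$, we have $|H'| \leq C H$ for some constant $C$. By Gronwall's inequality and connectedness, either $H \equiv 0$ or $H > 0$ everywhere. In the first case $h \equiv 0$, and by completeness the flow is a static hyperplane. In the second case, $\lambda_3 \geq \lambda_2 \geq \frac{\beta}{2} H > 0$. By the Gauss equation, all sectional curvatures are nonnegative, and one of them equals $\lambda_2 \lambda_3 > 0$. Now apply Theorem \ref{sacksteder}.
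\end{proof}

\section{Noncollapsing}

The flow plays no role in the next result.

\begin{theorem}\label{static}
Let $n \geq 1$, and let $F : M^n \to \R^{n+1}$ be a complete, weakly convex, immersed hypersurface with $H > 0$ and $|\nabla h| \leq \gamma H^2$. Set
\[
\delta := \frac{1}{4n(1 + \gamma)}, \qquad \alpha := \frac{\delta^2}{12 n} = \frac{1}{192\, n^3 (1+\gamma)^2}.
\]
Then every closed convex set containing $F(M)$ contains $B_{p, \alpha}$ for each $p \in M$.
\end{theorem}

\begin{proof}
The statement is invariant under translation and scaling, so we may assume $F(p) = 0$ and $H(p) = 1$. Put $N := -\nu(p)$ and identify $T_pM$ with $N^\perp \subset \R^{n+1}$. Then $B_{p, \alpha}$ has center $\alpha N$ and radius $\alpha$.

\medskip
\textit{Step 1:} For every $v \in T_pM$ with $|v| \leq \delta$,
\begin{equation}\label{taylor}
\Big| F(\exp_p v) - v - \frac{1}{2} h_p(v,v) N \Big| \leq \frac{|v|^2}{12 n}.
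\end{equation}

Let $\sigma : [0, \delta] \to M$ be a unit-speed geodesic with $\sigma(0) = p$, and let $x := F \circ \sigma$. By \eqref{traces}, $|\nabla (H^{-1})| \leq n \gamma$. Hence $H^{-1} \geq 1 - n\gamma\delta \geq \frac{3}{4}$ along $\sigma$, and so $H^2 \leq 2$ there. Because $\sigma$ is a geodesic,
\[
x'' = -h(\sigma', \sigma')\, \nu, \qquad x''' = -(\nabla_{\sigma'} h)(\sigma', \sigma')\, \nu - h(\sigma', \sigma')\, d\nu(\sigma').
\]
Therefore $|x'''| \leq |\nabla h| + |h|^2 \leq (1 + \gamma) H^2 \leq 2(1+\gamma)$. For $s \in [0, \delta]$, Taylor's formula gives
\[
\Big| x(s) - s\, x'(0) - \frac{s^2}{2}\, x''(0) \Big| \leq \frac{1+\gamma}{3}\, s^3 \leq \frac{s^2}{12 n}.
\]
This is \eqref{taylor} for $v = s\, \sigma'(0)$.

\medskip
\textit{Step 2:} Every closed half-space containing $F(M)$ contains $B_{p, \alpha}$.

\medskip
Write the half-space as $\{ y : \langle y, \omega \rangle \leq b \}$ with $|\omega| = 1$. Decompose $\omega = w + aN$, where $w \in T_pM$ and $|w|^2 = 1 - a^2$. The maximum of $\langle \cdot, \omega \rangle$ on $B_{p, \alpha}$ is $\alpha(1 + a)$, so we must show that $b \geq \alpha(1 + a)$. Since $F(\exp_p v)$ lies in the half-space, \eqref{taylor} implies
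\begin{equation}\label{test}
b \geq \langle v, w \rangle + \frac{a}{2}\, h_p(v,v) - \frac{|v|^2}{12 n} \qquad \text{whenever } |v| \leq \delta.
\end{equation}

\textit{Case 1: $a \leq \frac{1}{2}$.} Take $v = \delta w$ in \eqref{test}. Using $0 \leq h_p(v,v) \leq |v|^2$, $a \geq -1$, and $\delta \leq \frac{1}{2}$, we get
\[
b \geq (\delta - \delta^2) |w|^2 \geq \frac{\delta}{2} (1-a)(1+a) \geq \frac{\delta}{4} (1+a) \geq \alpha (1+a).
\]

\textit{Case 2: $a > \frac{1}{2}$.} Take $v$ to be an eigenvector of length $\delta$ for the eigenvalue $\lambda_n(p) \geq \frac{1}{n}$, with its sign chosen so that $\langle v, w \rangle \geq 0$. Then \eqref{test} gives
\[
b \geq \frac{\delta^2}{4n} - \frac{\delta^2}{12 n} = 2 \alpha \geq \alpha(1+a).
\]

This proves Step 2. A closed convex set is the intersection of the closed half-spaces containing it, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
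By Lemma \ref{reduction}, we may assume that $H > 0$ and that each $F_t$ is an embedding onto the boundary of a convex body $K_t$. Apply Theorem \ref{static} to $F_t$, with $\gamma = \gamma_1$ and the convex set $K_t$. It shows that $F_t$ is $\alpha$-noncollapsed with the stated constant, which does not depend on $t$.
\end{proof}

We close with two comments, which are not needed for the proof. First, two-convexity entered only through Theorem \ref{sacksteder}, and the second derivative estimate only through the dichotomy $H \equiv 0$ or $H > 0$. Theorem \ref{static} by itself shows that, in every dimension, the boundary of a smooth convex body with $H > 0$ and $|\nabla A| \leq \gamma H^2$ is $\alpha$-noncollapsed.

Second, the order $\gamma^{-2}$ in Theorem \ref{static} cannot be improved. For $0 < \varepsilon < 1$, consider the product of $\R^{n-1}$ with the ellipse $(\cos \theta, \varepsilon \sin \theta)$. Here $H^{-1} = \varepsilon^{-1} (\sin^2 \theta + \varepsilon^2 \cos^2 \theta)^{3/2}$, and
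\[
\frac{|\nabla h|}{H^2} = |\nabla (H^{-1})| = \frac{3(1 - \varepsilon^2)}{2 \varepsilon}\, |\sin 2\theta| \leq \frac{3}{2\varepsilon} =: \gamma.
\]
At $\theta = \frac{\pi}{2}$ we have $H = \varepsilon$, while the enclosed region contains no ball of radius greater than $\varepsilon$. So any noncollapsing constant for this hypersurface is at most $\varepsilon^2 = \frac{9}{4} \gamma^{-2}$.

\begin{thebibliography}{ADS20}

\bibitem[And12]{And12} B. Andrews, \textit{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. \textbf{16} (2012), 1413--1418.

\bibitem[ADS20]{ADS20} S. Angenent, P. Daskalopoulos, and N. Sesum, \textit{Uniqueness of two-convex closed ancient solutions to the mean curvature flow}, Ann. of Math. \textbf{192} (2020), 353--436.

\bibitem[BLL23]{BLL23} T. Bourni, M. Langford, and S. Lynch, \textit{Collapsing and noncollapsing in convex ancient mean curvature flow}, J. Reine Angew. Math. \textbf{801} (2023), 273--305. Numbering as in arXiv:2106.06339.

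\bibitem[BC21]{BC21} S. Brendle and K. Choi, \textit{Uniqueness of convex ancient solutions to mean curvature flow in higher dimensions}, Geom. Topol. \textbf{25} (2021), 2195--2234.

\bibitem[BN21]{BN21} S. Brendle and K. Naff, \textit{A local noncollapsing estimate for mean curvature flow}, arXiv:2103.15641 (2021).

\bibitem[HS09]{HS09} G. Huisken and C. Sinestrari, \textit{Mean curvature flow with surgeries of two-convex hypersurfaces}, Invent. Math. \textbf{175} (2009), 137--221.

\bibitem[LA17]{LA17} R. F. de Lima and R. L. de Andrade, \textit{Convexity, rigidity, and reduction of codimension of isometric immersions into space forms}, arXiv:1707.09686 (2017).

\bibitem[Naf19]{Naf19} K. Naff, \textit{Singularity models of pinched solutions of mean curvature flow in higher codimension}, arXiv:1910.03968 (2019).

\bibitem[Sac60]{Sac60} R. Sacksteder, \textit{On hypersurfaces with no negative sectional curvatures}, Amer. J. Math. \textbf{82} (1960), 609--630.

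\bibitem[SW09]{SW09} W. Sheng and X.-J. Wang, \textit{Singularity profile in the mean curvature flow}, Methods Appl. Anal. \textbf{16} (2009), 139--156.

\bibitem[SZ26]{SZ26} W. Sheng and Y. Zhu, \textit{Past swept domains and interior noncollapsing of convex ancient flows with an elliptic homogeneous speed}, arXiv:2612.05324 (2026).

\bibitem[Wan11]{Wan11} X.-J. Wang, \textit{Convex solutions to the mean curvature flow}, Ann. of Math. \textbf{173} (2011), 1185--1239.

\end{thebibliography}

\end{document}
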